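\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{problem}{Problem}
\newtheorem{conjecture}{Conjecture}
\newtheorem{claim}{Claim}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cL}{\mathcal L}
\newcommand{\Init}{\operatorname{Init}}
\newcommand{\Ter}{\operatorname{Ter}}

\title{Hamiltonian cycles avoiding prescribed arcs in semicomplete digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bang-Jensen, Gutin and Yeo asked which connectivity guarantees that a tournament has a hamiltonian cycle avoiding the edges of a given graph $F$. Bang-Jensen, Havet and Yeo conjectured that every $(k+2)$-strong semicomplete digraph has a hamiltonian cycle avoiding any $k$ prescribed arcs. We prove the conjecture, and we answer the question up to an absolute constant factor. If $F$ has matching number $\nu$, maximum degree $\Delta$ and clique number $\omega$, then the required connectivity is $\Theta(\nu+\Delta)$. When $\nu\ge 2\cdot10^8(\Delta+1)$ it lies between $\nu+1$ and $\nu+\omega$, and the upper bound can be attained. Our main tool is a sharp Chv\'atal--Erd\H{o}s theorem for dense digraphs, proved with nearly dominating sets: if every vertex of $D$ has fewer than $s$ non-neighbours, $\delta^0(D)\ge10^8s$ and $D$ is $\alpha(D)$-strong, then $D$ is hamiltonian. The connectivity here is best possible, and the semi-degree is best possible up to a constant factor.
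\end{abstract}

\section{Introduction}

A digraph is \textbf{$\boldsymbol{k}$-strong} if it has more than $k$ vertices and stays strongly connected whenever fewer than $k$ vertices are deleted. It is \textbf{semicomplete} if any two of its vertices are adjacent, and a \textbf{tournament} is a semicomplete digraph without $2$-cycles. Camion~\cite{camion} proved that every strong semicomplete digraph is hamiltonian. This paper studies how much more connectivity is needed when the cycle must avoid prescribed arcs. We measure the forbidden set in two ways, by its shape and by its size.

Let $F$ be a graph and let $T$ be a tournament with $V(F)\subseteq V(T)$. We write $T\setminus F$ for the digraph obtained by deleting every arc whose ends are adjacent in $F$. Let $\boldsymbol{g(F)}$ be the least $k$ such that $T\setminus F$ is hamiltonian for every such $k$-strong tournament $T$. Bang-Jensen, Gutin and Yeo asked which edge sets can be avoided at a given connectivity. In our notation their problem reads as follows.

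\begin{problem}[Bang-Jensen, Gutin and Yeo \cite{BGY}; see also \cite{book}]\label{prob1}
Determine $g(F)$ for an arbitrary graph $F$.
\end{problem}

Fraisse and Thomassen~\cite{FT} proved that $g(F)\le|E(F)|+1$. If the components of $F$ have orders $n_1\le\dots\le n_r$, then $g(F)\le n_r+\sum_{i<r}\lfloor n_i/2\rfloor$ by~\cite{BGY}, and this is sharp for disjoint unions of cliques. For a connected graph $F$, neither bound is smaller than $|V(F)|$.

The Fraisse--Thomassen theorem fails for semicomplete digraphs, already for one arc. This led to the following conjecture.

\begin{conjecture}[Bang-Jensen, Havet and Yeo \cite{BHY}]\label{conj1}
Every $(k+2)$-strong semicomplete digraph has a hamiltonian cycle avoiding any prescribed set of $k$ arcs.
\end{conjecture}

As observed in~\cite{BHY}, a theorem of Guo~\cite{guo} shows that connectivity $3k+1$ suffices, and a theorem of Bang-Jensen and Jord\'an~\cite{BJ} gives the case $k=1$, where the conjecture is sharp.

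Both questions concern digraphs with few non-adjacent pairs, so they are related to the theorem of Chv\'atal and Erd\H{o}s~\cite{CE}. It states that a graph of order at least three is hamiltonian if its connectivity is at least its independence number $\alpha$. The same statement is false for digraphs; see~\cite{JO,KO}. Yeo~\cite{yeo} proved it for semicomplete multipartite digraphs. Recent progress for general digraphs, by Ai and Shi~\cite{AS} and by Li and Ning~\cite{LN}, concerns the largest set inducing no $2$-cycle, and so gives no information about oriented graphs.

Call a digraph \textbf{$\boldsymbol{s}$-dense} if each vertex is non-adjacent to fewer than $s$ other vertices, and let $\delta^0$ denote the minimum semi-degree. Our first result shows that the Chv\'atal--Erd\H{o}s bound holds without any loss for dense digraphs of large semi-degree.

\begin{theorem}\label{main1}
Let $D$ be an $s$-dense digraph with $\delta^0(D)\ge10^8s$. If $D$ is $\alpha(D)$-strong, then $D$ is hamiltonian.
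\end{theorem}

The connectivity cannot be lowered, and the semi-degree must grow linearly with $s$ (Propositions~\ref{prop1} and~\ref{prop2}). We have not tried to optimize the constant. From Theorem~\ref{main1} we obtain the following answer to Problem~\ref{prob1}.

\begin{theorem}\label{main2}
Let $F$ be a graph with matching number $\nu\ge1$, maximum degree $\Delta$ and clique number $\omega$. Then
\[
\max\{\nu,\Delta\}+1\ \le\ g(F)\ \le\ \max\{\nu+\omega,\ 2\cdot10^8(\Delta+1)\}.
\]
\end{theorem}

Since $\omega\le\Delta+1$, this gives $g(F)=\Theta(\nu+\Delta)$ for every $F$. The earlier bounds can be of order $\nu\Delta$, as a tree of radius two shows. For large triangle-free graphs of bounded degree, $g(F)$ is $\nu+1$ or $\nu+2$. The term $\nu+\omega$ cannot be reduced (Proposition~\ref{prop1}), although we do not obtain the exact value of $g(F)$ for each individual $F$. Our third result settles Conjecture~\ref{conj1} completely.

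\begin{theorem}\label{main3}
For every integer $k\ge0$, every $(k+2)$-strong semicomplete digraph has a hamiltonian cycle avoiding any prescribed set of at most $k$ arcs.
\end{theorem}

The proof of Theorem~\ref{main1} builds on the method of Zhou, Bang-Jensen and Yan~\cite{source} for sparse $k$-strong subdigraphs. They spend the connectivity on a single linkage between two nearly dominating sets, a notion from~\cite{ZBY,ZY}, and make all other connections by short paths supplied by the semi-degree. Their paths may share vertices, while ours must partition the vertex set. We therefore add two ingredients: a choice of the linkage whose deletion preserves all the short connections, and an absorber that attaches $\alpha(D)$ paths to exactly $\alpha(D)$ linking paths. In the absorber we adapt three devices of K\"uhn, Lapinskas, Osthus and Patel~\cite{KLOP}: covering arcs, repeated halving of an undominated set, and the two-step extension of a Gallai--Milgram partition.

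Theorem~\ref{main3} allows semi-degrees that are too small for this method. It has a separate short proof, which follows~\cite{BGY} in applying a theorem of Yeo to a multipartite subdigraph.

Section~2 fixes notation. Section~3 contains the auxiliary lemmas and the proof of Theorem~\ref{main1}. Theorems~\ref{main2} and~\ref{main3} are proved in Section~4. Section~5 gives the extremal examples and an application to arc-disjoint hamiltonian cycles.

\section{Notation}

We follow~\cite{book} for undefined terms, and write $\boldsymbol{[a]}=\{1,\dots,a\}$. Digraphs have no loops or parallel arcs, and an \textbf{oriented graph} is a digraph without $2$-cycles. If $uv$ is an arc, then $u$ \textbf{dominates} $v$, written $u\to v$. The out-neighbourhood and out-degree of $v$ in $D$ are $\boldsymbol{N_D^+(v)}$ and $\boldsymbol{d_D^+(v)}$, and $N_D^-(v)$ and $d_D^-(v)$ are their in-versions. We write $\delta^+(D)$ for the minimum out-degree, and $\boldsymbol{\delta^0(D)}$ for the smallest of all in- and out-degrees. The \textbf{independence number} $\boldsymbol{\alpha(D)}$ is the largest size of a set of pairwise non-adjacent vertices. If $D$ is $s$-dense, then $\alpha(D)\le s$ and every induced subdigraph of $D$ is $s$-dense.

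Paths and cycles are directed, and ``disjoint'' means vertex-disjoint. An \textbf{$\boldsymbol{(X,Y)}$-path} starts in $X$ and ends in $Y$. For a family $\cP$ of paths, $\Init(\cP)$ and $\Ter(\cP)$ are its sets of initial and terminal vertices. A \textbf{path partition} is a family of disjoint paths covering all vertices, where single vertices count as paths. A \textbf{cycle factor} is a family of disjoint cycles covering all vertices. A \textbf{transitive triangle} $(x,v,y)$ consists of arcs $xv$, $vy$ and $xy$, and $v$ is its \textbf{middle vertex}. A set $U$ consists of \textbf{vertices of smallest out-degree} if no vertex outside $U$ has smaller out-degree than a vertex of $U$.

\section{Hamiltonian cycles in dense digraphs}

\subsection{Preliminaries}

We use Menger's theorem in the following form.

\begin{theorem}[Menger; see \cite{book}]\label{menger}
If $D$ is $a$-strong and $X,Y$ are disjoint sets of at least $a$ vertices each, then $D$ has $a$ disjoint $(X,Y)$-paths.
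\end{theorem}

The next lemma is the standard strong form of the Gallai--Milgram theorem~\cite{GM}; see~\cite{BM}. We recall the proof because we need control of both ends.

\begin{lemma}\label{gm}
If $\cQ$ is a path partition of a digraph $D$ with $|\cQ|>\alpha(D)$, then $D$ has a path partition $\cQ'$ with $|\cQ'|=|\cQ|-1$, $\Init(\cQ')\subseteq\Init(\cQ)$ and $\Ter(\cQ')\subseteq\Ter(\cQ)$.
\end{lemma}

\begin{proof}
We use induction on $|V(D)|$. There is an arc $uv$ with $u,v\in\Ter(\cQ)$. If $v$ forms a path by itself, append it to the path ending at $u$. Otherwise let $w$ be the predecessor of $v$, delete $v$, and apply the induction hypothesis. Only one terminal vertex is lost, so $w$ or $u$ is still terminal. Append $v$ after $w$ if $w$ is terminal, and after $u$ otherwise.
\end{proof}

We need two simple facts about an $s$-dense oriented graph on $m$ vertices.
\begin{itemize}
\item[(O1)] If $U$ consists of $p<m$ vertices of smallest out-degree, then each of them has out-degree at most $(m+p)/2$. Indeed, some vertex outside $U$ has at most $(m-p)/2$ out-neighbours outside $U$.
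\item[(O2)] Any $3p+3s$ vertices contain $p$ disjoint transitive triangles. Indeed, among more than $3s$ vertices one greedily finds four pairwise adjacent ones, and they contain a transitive triangle.
\end{itemize}

As in~\cite{source}, a vertex $v$ is \textbf{$\boldsymbol{c}$-in-good} for $u$ if $v\to u$ or there are at least $c$ paths of length $2$ from $v$ to $u$. Lemma~\ref{nearly} extends the existence of nearly in-dominating vertices~\cite{ZBY,ZY} from semicomplete to dense digraphs.

\begin{lemma}\label{nearly}
Let $H$ be an $s$-dense oriented graph, let $u\in V(H)$, and let $W\subseteq V(H)\setminus\{u\}$ consist of vertices of out-degree at least $d_H^+(u)$. For every positive integer $c$, all but at most $2c+4s$ vertices of $W$ are $c$-in-good for $u$ in $H$.
\end{lemma}

\begin{proof}
Let $Z$ be the set of vertices of $W$ that are not $c$-in-good for $u$, and put $Z'=Z\cap N_H^+(u)$. Then $|Z|<|Z'|+s$, so we may assume that $Z'\ne\emptyset$. Some $v\in Z'$ has at least $(|Z'|-s)/2$ in-neighbours in $Z'$, and it dominates none of them. Also, $v$ dominates fewer than $c$ in-neighbours of $u$ and fewer than $s$ non-neighbours of $u$. Hence
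\[
d_H^+(u)\le d_H^+(v)\le c+s+d_H^+(u)-\frac{|Z'|-s}{2},
\]
which gives $|Z'|\le2c+3s$.
\end{proof}

For the rest of this section, $D$ satisfies the hypotheses of Theorem~\ref{main1}, and
\[
a:=\alpha(D)\le s,\qquad q:=400s,\qquad h:=10^4q.
\]
Orient the graph formed by the $2$-cycles of $D$ so that the in- and out-degree of each vertex differ by at most one. Keeping only the chosen arc of each $2$-cycle gives a spanning oriented subdigraph $O$ of $D$. It is $s$-dense, has independence number $a$, and satisfies
\[
\delta^0(O)\ge\frac{10^8s-1}{2}\ge8h.
\]
Except for the paths $P_i$ of Lemma~\ref{linkage}, all arcs and paths below belong to $O$.

\begin{definition}
Let $H$ be an induced subdigraph of $O$. A vertex $z$ of $O$ is \textbf{$\boldsymbol{r}$-in-accessible} for $H$ if, for every $v\in V(H)\setminus\{z\}$ and every set $Z$ of at most $r$ vertices, there is a path from $v$ to $z$ with at most three internal vertices, all in $V(H)\setminus Z$. The term \textbf{$\boldsymbol{r}$-out-accessible} is defined with paths from $z$ to $v$.
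\end{definition}

The following lemma is the only place where the connectivity of $D$ is used.

\begin{lemma}\label{linkage}
There is a family $\cP=\{P_1,\dots,P_a\}$ of disjoint paths in $D$ such that $H:=O-V(\cP)$ satisfies $\delta^0(H)\ge h$, every vertex of $\Init(\cP)$ is $h$-in-accessible for $H$, and every vertex of $\Ter(\cP)$ is $h$-out-accessible for $H$.
\end{lemma}

\begin{proof}
Let $X$ consist of $2h$ vertices of smallest out-degree in $O$. Among the remaining vertices, let $Y$ consist of $2h$ with smallest in-degree in $O$. By Theorem~\ref{menger}, $D$ has $a$ disjoint $(X,Y)$-paths. Choose such a family $\cP$ with $|V(\cP)|$ minimum. Each path meets $X$ only in its first vertex, so $X_0:=X\setminus V(\cP)$ has $2h-a$ vertices. Distances below are taken in $H$. We claim that
\begin{equation}\label{few}
\text{a vertex at distance at most $t$ from $X_0$ has at most $(t+2)a$ out-neighbours in $V(\cP)$.}
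\end{equation}
Suppose that such a vertex $v$ dominates the $j$th vertex of $P_i$. We can replace the first $j-1$ vertices of $P_i$ by a path in $H$ from $X_0$ to $v$ with at most $t+1$ vertices. Minimality gives $j\le t+2$, which proves~\eqref{few}.

Let $v\in V(H)$. If $v$ is at distance at most $1$ from $X_0$, then it has at least $8h-3a$ out-neighbours in $H$ by~\eqref{few}. Otherwise $v$ has no in-neighbour in $X_0$, and so it dominates at least $2h-2s$ vertices of $X_0$. In both cases
\begin{equation}\label{step}
\text{$v$ has more than $h$ out-neighbours in $H$ at distance at most $2$ from $X_0$.}
\end{equation}

Now let $z\in\Init(\cP)$ and $|Z|\le h$. By~\eqref{step}, choose an out-neighbour $v_1\in V(H)\setminus Z$ of $v$ at distance at most $2$ from $X_0$. By~\eqref{few}, $v_1$ has at least $8h-4a$ out-neighbours in $H$. Put $c=h+5a+1$. By Lemma~\ref{nearly}, at most $2h+16s$ vertices outside $X\cup Y$ are not $c$-in-good for $z$ in $O$. Since
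\[
8h-4a>|Z|+|X\cup Y|+2h+16s,
\]
the vertex $v_1$ has an out-neighbour $v_2\in V(H)\setminus Z$ that is $c$-in-good for $z$. By~\eqref{few}, $v_2$ has at most $5a$ out-neighbours in $V(\cP)$. Thus either $v_2\to z$, or $v_2\to v_3\to z$ for some $v_3\in V(H)\setminus Z$. The resulting walk from $v$ to $z$ contains the required path.

Hence $\delta^+(H)\ge h$ and the vertices of $\Init(\cP)$ are $h$-in-accessible. The same argument with all arcs reversed, and with $Y$ in place of $X$, proves the other two assertions.
\end{proof}

We next define the structure that attaches arbitrary paths to $\cP$.

\begin{definition}\label{defabs}
Let $H$ be an induced subdigraph of $O$, and let $z_1,\dots,z_a$ be distinct vertices outside $H$. An \textbf{in-absorber} in $H$ for $z_1,\dots,z_a$ consists of disjoint paths $\cL=\{L_1,\dots,L_a\}$, sets $\Gamma\subseteq V(H)\setminus V(\cL)$ and $E\subseteq V(H)$, and a number $\tau\ge9000q$. The path $L_i$ ends at $z_i$ and has all its other vertices in $H$. With $N:=\Gamma\cup(V(\cL)\cap V(H))$, we require the following.
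\begin{itemize}
\item[(A1)] $|N|\le400q$.
\item[(A2)] $|E|\le2\tau/5$, and $d_H^+(v)\ge\tau$ for every $v\in V(H)\setminus N$.
\item[(A3)] The paths of $\cL$ contain distinct arcs $x_vy_v$, one for each $v\in\Gamma$, with $x_v\to v\to y_v$.
\item[(A4)] For any distinct $e_1,\dots,e_a\in V(H)\setminus(N\cup E)$ there are $a$ disjoint paths with all internal vertices in $\Gamma$, the $i$th of which goes from $e_i$ to the initial vertex of $L_i$.
\end{itemize}
An \textbf{out-absorber} is defined in the same way with all arcs reversed.
\end{definition}

\begin{lemma}\label{absorber}
Let $H$ be an induced subdigraph of $O$ with $\delta^+(H)\ge9000q$. Let $z_1,\dots,z_a\notin V(H)$ be distinct vertices that are $400q$-in-accessible for $H$. Then $H$ contains an in-absorber for $z_1,\dots,z_a$.
\end{lemma}

\begin{proof}
Let $U$ consist of $180q+3s$ vertices of smallest out-degree in $H$, and let $\tau$ be the smallest out-degree in $H$ of a vertex outside $U$. Then $\tau\ge9000q$, $|U|\le181q$, and every vertex of $U$ has out-degree at most $\tau$. We first show that
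\begin{equation}\label{access}
\text{every $u\in U$ is $400q$-in-accessible for $H$.}
\end{equation}
Let $v\in V(H)\setminus\{u\}$ and $|Z|\le400q$. By Lemma~\ref{nearly}, at most $801q$ vertices of $H-U$ are not $(400q+1)$-in-good for $u$ in $H$. So $v$ has an out-neighbour $w\in V(H)\setminus(Z\cup U)$ that is $(400q+1)$-in-good for $u$. Then $w\to u$, or $w\to w'\to u$ for some $w'\in V(H)\setminus Z$. This proves~\eqref{access}.

\medskip
\noindent\textbf{Choosing the triangles.} We work in three rounds. In the first round, use (O2) to choose $60q$ disjoint transitive triangles in $U$, and let $\Gamma_1$ be the set of their middle vertices. Let $E_1$ be the set of vertices of $H-U$ with fewer than $3q$ out-neighbours in $\Gamma_1$. Each vertex of $E_1$ has at least $57q-s\ge54q$ in-neighbours in $\Gamma_1$. Counting the arcs from $\Gamma_1$ to $E_1$ gives $|E_1|\le10\tau/9$.

For $j=2,3$, we do the following. If $|E_{j-1}|\le2\tau/5$, put $\Gamma_j=\emptyset$ and $E_j=E_{j-1}$. Otherwise take $4q$ vertices of smallest out-degree in $H[E_{j-1}]$, and use (O2) to choose $q$ disjoint transitive triangles among them. Let $\Gamma_j$ be the set of their middle vertices. Let $E_j$ consist of the vertices of $E_{j-1}$ that lie in none of these triangles and have fewer than $q/20$ out-neighbours in $\Gamma_j$. Each vertex of $E_j$ has at least $0.9q$ in-neighbours in $\Gamma_j$. By (O1) and $|E_{j-1}|>3600q$,
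\[
|E_j|\le\frac{|E_{j-1}|/2+2q}{0.9}\le0.56\,|E_{j-1}|.
\]
As $\frac{10}{9}(0.56)^2<\frac25$, the set $E:=E_3$ satisfies $|E|\le2\tau/5$.

The triangles chosen in the three rounds are pairwise disjoint. There are at most $2q$ triangles $(x,v,y)$ from rounds two and three, and all of them lie in $E_1$. We can therefore choose for each of them an in-neighbour $x^*\in\Gamma_1$ of $x$, with all the vertices $x^*$ distinct. Let $\Gamma^*$ be obtained from $\Gamma_1\cup\Gamma_2\cup\Gamma_3$ by removing the vertices $x^*$. Since $3q-2q\ge q/20=20s$, we have:
\begin{equation}\label{dom}
\begin{gathered}
\text{each vertex of $H$ outside $U\cup E$ and outside the chosen triangles}\\
\text{has at least $20s$ out-neighbours in $\Gamma^*$.}
\end{gathered}
\end{equation}
Let $o_1,\dots,o_a$ be vertices of smallest out-degree in $H[\Gamma^*]$, and put $\Gamma=\Gamma^*\setminus\{o_1,\dots,o_a\}$.

\medskip
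\noindent\textbf{Building the paths.} Consider the following disjoint paths, which we call pieces:
\begin{itemize}
\item the arc $xy$, for each triangle $(x,v,y)$ from the first round;
\item the path $x^*xy$, for each triangle $(x,v,y)$ from a later round;
\item each of the $3s$ vertices of $U$ that lie in no chosen triangle.
\end{itemize}
Every piece starts in $U$ and avoids $\Gamma^*$. The path $L_1$ will start at $o_1$, traverse all the pieces in some order, and end at $z_1$. For $i\ge2$, the path $L_i$ will go from $o_i$ to $z_i$.

This requires at most $62q+3s+a\le63q$ connecting paths. Each starts in $H$ and ends in $U\cup\{z_1,\dots,z_a\}$. We find them one at a time, using~\eqref{access} and the accessibility of the $z_i$. Each has at most three internal vertices, chosen outside $U$, the chosen triangles and the earlier connecting paths. This is possible because the total number of vertices of $H$ involved never exceeds
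\[
181q+6q+3\cdot63q\le400q.
\]
The same count gives (A1). The set $N$ contains $U$ and all the chosen triangles, so (A2) holds. Every $v\in\Gamma$ is the middle vertex of a triangle whose arc $xy$ lies on $L_1$, so (A3) holds.

For (A4), suppose that paths from $e_1,\dots,e_{i-1}$ have been found, each with at most two internal vertices. By Lemma~\ref{nearly}, all but at most $10s$ vertices of $\Gamma$ are $3s$-in-good for $o_i$ in $H[\Gamma^*]$. By~\eqref{dom} and $20s>10s+3a$, the vertex $e_i$ has an unused out-neighbour $w\in\Gamma$ that is $3s$-in-good for $o_i$. If $w\to o_i$, we take the path $e_iwo_i$. Otherwise there are at least $3s$ vertices $w'\in\Gamma^*$ with $w\to w'\to o_i$. At most $3(a-1)$ of them are used or belong to $\{o_1,\dots,o_a\}$, so we can take a path $e_iww'o_i$ with $w'\in\Gamma$ unused.
\end{proof}

\subsection{Proof of Theorem \ref{main1}}

\noindent\textbf{Sketch of Proof.} We remove the $a$ paths given by Lemma~\ref{linkage} and extend them at both ends by absorbers. We then partition the remaining vertices into exactly $a$ paths whose ends avoid the exceptional sets of the absorbers. The absorbers join the two families alternately into one cycle, and their unused vertices are inserted at the end.

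\begin{proof}
Let $\cP$ and $H$ be given by Lemma~\ref{linkage}, where $P_i$ goes from $z_i$ to $z_i'$. By Lemma~\ref{absorber}, $H$ contains an in-absorber $(\cL^+,\Gamma^+,E^+,\tau^+)$ for $z_1,\dots,z_a$. Let $N^+$ be its set $N$. The digraph $H-N^+$ has minimum in-degree at least $h-400q\ge9000q$, and each $z_i'$ is $400q$-out-accessible for it. By Lemma~\ref{absorber} with all arcs reversed, $H-N^+$ contains an out-absorber $(\cL^-,\Gamma^-,E^-,\tau^-)$ for $z_1',\dots,z_a'$. Let $N^-$ be its set $N$.

Put $H'=H-(N^+\cup N^-)$, and replace $E^+$ and $E^-$ by their intersections with $V(H')$. By (A1) and (A2), every $v\in V(H')$ satisfies
\begin{equation}\label{deg}
d^+_{H'}(v)\ge\tau^+-800q\qquad\text{and}\qquad d^-_{H'}(v)\ge\tau^--800q.
\end{equation}

\begin{claim}\label{cover}
$H'$ has a path partition $\cQ=\{Q_1,\dots,Q_a\}$ with $\Ter(\cQ)\cap E^+=\emptyset$ and $\Init(\cQ)\cap E^-=\emptyset$.
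\end{claim}

\begin{proof}
The claim, the bounds~\eqref{deg} and the bounds $|E^\pm|\le2\tau^\pm/5$ are symmetric under reversing all arcs. So we may assume that $\tau^+\le\tau^-$. In $H'$, every vertex then has at least $3\tau^+/5-800q\ge1000q$ out-neighbours outside $E^+$. It also has at least $\tau^-/5-800q\ge1000q$ in-neighbours outside $E^+\cup E^-$.

By Lemma~\ref{gm}, partition $E^+$ into at most $a$ paths. Append to each path an out-neighbour of its terminal vertex outside $E^+$, using distinct vertices.

Add every uncovered vertex of $E^-$ as a path by itself. All terminal vertices now lie outside $E^+$. Apply Lemma~\ref{gm} to the subdigraph induced by the covered vertices until at most $a$ paths remain. Their terminal vertices still lie outside $E^+$, and they cover $E^+\cup E^-$ and at most $a$ other vertices. Prepend to each path an uncovered in-neighbour of its initial vertex, again using distinct vertices. These new vertices lie outside $E^+\cup E^-$.

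At least $1000q-2a\ge a$ vertices of $H'$ are still uncovered, and none lies in $E^+\cup E^-$. Add each of them as a path by itself. We now have a path partition of $H'$ into at least $a$ paths, none of which ends in $E^+$ or starts in $E^-$. Apply Lemma~\ref{gm} until exactly $a$ paths remain.
\end{proof}

Write $\cL^\pm=\{L_1^\pm,\dots,L_a^\pm\}$. By Claim~\ref{cover} and (A4), there are disjoint paths $R_1^+,\dots,R_a^+$ with internal vertices in $\Gamma^+$, where $R_i^+$ goes from the terminal vertex of $Q_i$ to the initial vertex of $L_i^+$. Likewise there are disjoint paths $R_1^-,\dots,R_a^-$ with internal vertices in $\Gamma^-$, where $R_i^-$ goes from the terminal vertex of $L_i^-$ to the initial vertex of $Q_{i+1}$ (indices modulo $a$). Traversing
\[
Q_i,\ R_i^+,\ L_i^+,\ P_i,\ L_i^-,\ R_i^-\qquad\text{for } i=1,\dots,a
\]
gives a cycle of $D$ through all vertices outside $\Gamma^+\cup\Gamma^-$. This cycle contains every arc of $\cL^+$ and $\cL^-$. By (A3), each missing vertex $v$ can be inserted into its own arc $x_vy_v$. The result is a hamiltonian cycle of $D$.
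\end{proof}

\section{Avoiding prescribed arcs}

\subsection{Proof of Theorem \ref{main2}}

\begin{proof}
We begin with the lower bound. Let $a_1b_1,\dots,a_\nu b_\nu$ be a matching in $F$. Take large disjoint $\nu$-strong tournaments on sets $A$ and $B$ with $V(F)\subseteq A\cup B$, $a_i\in A$ and $b_i\in B$. Direct all edges from $A$ to $B$, except that $b_i\to a_i$ for each $i$. The resulting tournament $T$ is $\nu$-strong, and $T\setminus F$ has no arc from $B$ to $A$. Hence $g(F)\ge\nu+1$.

Next let $v$ have degree $\Delta$ in $F$. Take a large $\Delta$-strong tournament containing $V(F)\setminus\{v\}$, and add $v$ so that it dominates exactly its neighbours in $F$. The resulting tournament $T$ is $\Delta$-strong, and $v$ has out-degree $0$ in $T\setminus F$. Hence $g(F)\ge\Delta+1$.

For the upper bound, let $k=\max\{\nu+\omega,2\cdot10^8(\Delta+1)\}$, let $T$ be $k$-strong, and put $D=T\setminus F$. Then $D$ is $(\Delta+1)$-dense, $\alpha(D)=\omega$, and $\delta^0(D)\ge k-\Delta\ge10^8(\Delta+1)$. By Theorem~\ref{main1}, it suffices to show that $D$ is $\omega$-strong.

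Suppose not. Then $V(D)$ has a partition $(A,Z,B)$ with $A,B\ne\emptyset$ and $|Z|<\omega$ such that $D$ has no arc from $A$ to $B$. Some vertex of $A$ has fewer than $|A|/2$ out-neighbours in $T[A]$, so $k<|A|/2+\omega+\Delta$. It follows that $|A|>k$, and similarly $|B|>k$. Every arc of $T$ from $A$ to $B$ corresponds to an edge of $F$. By K\"onig's theorem, some set $Z'$ of at most $\nu$ vertices meets all these arcs. Now $|Z\cup Z'|<k$, and $T-(Z\cup Z')$ has vertices in both $A$ and $B$ but no arc from $A$ to $B$. This is a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{main3}}

A digraph is \textbf{semicomplete multipartite} if its vertex set is partitioned into at least two independent sets, its partite sets, and any two vertices from different partite sets are adjacent. Given a cycle factor, we write $x^+$ and $x^-$ for the successor and predecessor of $x$ on its cycle. We need the following part of Yeo's structure theorem.

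\begin{theorem}[Yeo \cite{yeo}; see also \cite{book}]\label{thmyeo}
Let $\mathcal C$ be a cycle factor with the minimum number of cycles in a semicomplete multipartite digraph $M$. If $|\mathcal C|\ge2$, then there are a cycle $C\in\mathcal C$ and a partite set $X$ such that $x^+,y^-\in X$ for every arc $xy$ of $M$ with $x\notin V(C)$ and $y\in V(C)$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{main3}]
We use induction on $k$. The case $k=0$ is Camion's theorem. Let $k\ge1$, let $S$ be a $(k+2)$-strong semicomplete digraph of order $n\ge k+3$, and let $F$ be a set of at most $k$ arcs. Let $X_1,\dots,X_r$ be the vertex sets of the components of the underlying graph of $(V(S),F)$, including isolated vertices. Then
\begin{equation}\label{rank}
\sum_{i=1}^r(|X_i|-1)\le k.
\end{equation}

Suppose first that $|X_i|>n/2$ for some $i$. Then $n\le2k+1$ by~\eqref{rank}. Since $2k<4|X_i|$, some $v\in X_i$ is incident with at least one and at most three arcs of $F$. The digraph $S-v$ is $(k+1)$-strong and contains at most $k-1$ arcs of $F$. By induction it has a hamiltonian cycle $C$ avoiding $F$. At least $2(k+2)-3\ge n$ arcs incident with $v$ are not in $F$, while $C$ has only $n-1$ arcs. So $C$ has an arc $xy$ such that both $xv$ and $vy$ are arcs outside $F$. Inserting $v$ between $x$ and $y$ gives the required cycle.

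We may now assume that $|X_i|\le n/2$ for every $i$. Delete from $S$ all arcs with both ends in the same set $X_i$. The resulting digraph $M$ is semicomplete multipartite and contains no arc of $F$. We show that it is hamiltonian.

\begin{claim}\label{factor}
$M$ has a cycle factor.
\end{claim}

\begin{proof}
Otherwise, by Hall's theorem, there is a set $W$ such that $W':=\bigcup_{w\in W}N_M^+(w)$ is smaller than $W$. Put
\[
Y=W\setminus W',\qquad Z=W'\setminus W,\qquad R_1=W\cap W',\qquad R_2=V(M)\setminus(W\cup W').
\]
Then $|Y|>|Z|$, and $M$ has no arc from $Y\cup R_1$ to $Y\cup R_2$. In particular $Y$ is independent in $M$, so $Y\subseteq X_j$ for some $j$. If $R_1\cup R_2\subseteq X_j$, then $n-|X_j|\le|Z|<|X_j|$, contrary to our assumption. Reversing all arcs interchanges the roles of $R_1$ and $R_2$, so we may assume that $R_1\setminus X_j\ne\emptyset$. Define
\[
K=Z\ \cup\ (X_j\cap R_1)\ \cup\bigcup_{i\ne j,\ X_i\cap R_1\ne\emptyset}(X_i\cap R_2).
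\]
No arc of $S-K$ leaves $R_1\setminus X_j$. Both this set and $Y$ are nonempty and disjoint from $K$, so $S-K$ is not strong. However, $|Z|+|X_j\cap R_1|\le|X_j|-1$, so $|K|\le k$ by~\eqref{rank}. This is a contradiction.
\end{proof}

By Claim~\ref{factor}, we can choose a cycle factor of $M$ with the minimum number of cycles. Suppose that it has at least two cycles. Let the cycle $C$ and the partite set $X_j$ be given by Theorem~\ref{thmyeo}, and put $A=V(C)$ and $B=V(M)\setminus A$. If $M$ has an arc from $B$ to $A$, then $X_j$ meets $B$. If it has none, then every partite set satisfies the conclusion of Theorem~\ref{thmyeo}, and we choose $X_j$ to meet $B$. Define
\[
K=(X_j\cap A)\ \cup\ \{x\in B:x^+\in X_j\}\ \cup\bigcup_{i\ne j,\ X_i\cap A\ne\emptyset}(X_i\cap B).
\]
The first two sets have $|X_j|$ vertices in total, so $|K|\le k+1$ by~\eqref{rank}.

The set $K$ meets every arc of $S$ from $B$ to $A$. Indeed, an arc inside $X_j$ has its head in the first set, an arc of $M$ has its tail in the second, and an arc inside another partite set has its tail in the third. Moreover, $A\setminus K=A\setminus X_j$ is nonempty because $C$ is a cycle of $M$. The set $B\setminus K$ contains $X_j\cap B$, because $X_j$ is independent in $M$. Thus $S-K$ is not strong, a contradiction. The cycle factor is therefore a hamiltonian cycle, and it avoids $F$.
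\end{proof}

\section{Remarks and open problems}

The first example shows that neither the term $\nu+\omega$ in Theorem~\ref{main2} nor the connectivity in Theorem~\ref{main1} can be reduced.

\begin{proposition}\label{prop1}
For all $\nu\ge\omega\ge2$ there is a graph $F$ with matching number $\nu$, clique number $\omega$ and maximum degree $\omega+1$ such that $g(F)\ge\nu+\omega$. There are also non-hamiltonian $(\omega-1)$-strong, $(\omega+2)$-dense digraphs with independence number $\omega$ and arbitrarily large minimum semi-degree.
\end{proposition}

\begin{proof}
Let $F$ consist of a clique $Q=\{u_1,\dots,u_\omega\}$, pendant edges $u_ia_i$ and $u_ib_i$ for $i\le\omega$, and disjoint edges $a_ib_i$ for $\omega<i\le\nu$. Take large, highly connected tournaments on disjoint sets $A$ and $B$ containing $a_1,\dots,a_{\nu+\omega-1}$ and $b_1,\dots,b_{\nu+\omega-1}$, respectively. Orient $Q$ arbitrarily, and direct the other edges from $A$ to $Q\cup B$ and from $Q$ to $B$. Then reverse arcs so that $b_i\to u_i\to a_i$ for $i\le\omega$, and $b_i\to a_i$ for $\omega<i<\nu+\omega$.

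The resulting tournament $T$ has $\nu+\omega-1$ disjoint $(B,A)$-paths, and so it is $(\nu+\omega-1)$-strong. In $T\setminus F$, all in-neighbours of $Q$ lie in $A$. A hamiltonian cycle would thus leave $A$ at least $\omega$ times, but only $\omega-1$ arcs enter $A$. These arcs are disjoint, so $T\setminus F$ is $(\omega-1)$-strong, and it also proves the second assertion.
\end{proof}

The standard example with connectivity and independence number $2$ (see~\cite{JO,KO}) shows that the semi-degree in Theorem~\ref{main1} has the right order.

\begin{proposition}\label{prop2}
For every $s\ge4$ there is a non-hamiltonian $2$-strong, $s$-dense digraph $D$ with $\alpha(D)=2$ and $\delta^0(D)=s-2$.
\end{proposition}

\begin{proof}
Take two disjoint complete digraphs of order $s-1$, with $x,x'$ in the first and $y,y'$ in the second, and add the cycle $xyx'y'x$. The stated parameters are immediate. A hamiltonian cycle cannot contain all four new arcs, so it would contain exactly one in each direction. Any two such arcs share a vertex, so the cycle would visit only one vertex of one of the complete digraphs.
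\end{proof}

Thomassen~\cite{thomassen} conjectured that every $3$-strong tournament has two arc-disjoint hamiltonian cycles. By~\cite{KLOP,pokrovskiy}, some large constant connectivity suffices. We do not settle this conjecture, but for large semi-degree Theorem~\ref{main1} comes within one of it.

\begin{proposition}
Every $4$-strong tournament $T$ with $\delta^0(T)\ge10^9$ has two arc-disjoint hamiltonian cycles.
\end{proposition}

\begin{proof}
Let $X$ consist of four vertices of smallest out-degree. Among the other vertices, let $Y$ consist of four with smallest in-degree. We claim that if $F$ is triangle-free with maximum degree at most $2$, and $T\setminus F$ has two disjoint $(X,Y)$-paths, then $T\setminus F$ is hamiltonian. This digraph is $3$-dense and has independence number at most $2$, so by Theorem~\ref{main1} it suffices to show that it is $2$-strong.

Suppose that $(A,Z,B)$ is a partition with $A,B\ne\emptyset$ and $|Z|\le1$ such that $T\setminus F$ has no arc from $A$ to $B$. In $T$, each vertex of $A$ has at most three out-neighbours outside $A$, so $|A|\ge10^9-3$. By (O1), eight vertices of $A$ have out-degree at most $|A|/2+7$, while every vertex of $B$ has out-degree at least $|A|-2$. Hence $X\cap B=\emptyset$. In the same way, eight vertices of $B$ have smaller in-degree than every vertex of $A$, so $Y\cap A=\emptyset$. Every $(X,Y)$-path of $T\setminus F$ therefore meets $Z$, a contradiction.

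Now take disjoint $(X,Y)$-paths $P_1,\dots,P_4$ in $T$. The claim gives a hamiltonian cycle $C$ avoiding the arcs of $P_3$ and $P_4$. Applied again, it gives a hamiltonian cycle avoiding the arcs of $C$.
\end{proof}

We close with two questions left open by Theorems~\ref{main1} and~\ref{main3}.

\begin{problem}
Is every $(s+1)$-strong, $s$-dense digraph hamiltonian?
\end{problem}

\begin{problem}
For $k\ge2$, does every $(k+1)$-strong semicomplete digraph have a hamiltonian cycle avoiding any $k$ prescribed arcs?
\end{problem}

\end{document}
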